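# The Miller square as a two-parameter deformation of stable homotopy theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baer, Johnson and Marek identified two categories of cellular stable comodules with deformations attached to the Cartan–Eilenberg and algebraic Novikov spectral sequences. They conjectured that one category of "bisynthetic spectra" deforms both the synthetic Adams–Novikov and the synthetic Adams spectral sequence. We construct such a category, identify all its fibres, and prove that after $p$-completion the two deformations can be performed in either order. Their two equivalences appear as the two special fibres, with no cellularity restriction, and these meet in a symmetric monoidal Koszul duality. At odd primes the results extend from $H\mathbb F_p$ to every $P(m)$.

## 1. Introduction

Fix a prime $p$. All spectra and synthetic spectra, including $\mathbb S$ and $MU$, are $p$-local. Fix $1\le m\le\infty$ and put
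$$I=(v_i: 0\le i<m)\subset BP_*,\qquad v_0=p,\qquad K=P(m),\qquad K_*=BP_*/I .$$
The classical case is $m=\infty$, where $K=H\mathbb F_p$ and $p$ is arbitrary. **If $m<\infty$ we assume that $p$ is odd**, so that $K$ is homotopy commutative.

Let $\mathrm{Syn}_E$ be Pstrągowski's category of $E$-synthetic spectra, with unit $\mathbb S_E$ and synthetic analogue functor $\nu_E$. Its parameter is called $\tau$ for $E=BP$ and $\lambda$ for $E=K$. Consider the bigraded Hopf algebroids
$$\Psi=\pi_{**}(\nu_KBP\otimes\nu_KBP),\qquad \Phi=\pi_{**}(\nu_{BP}K\otimes\nu_{BP}K).$$
For $m=\infty$ these are $BP_\star BP^{\mathbb F_p}$ and the synthetic dual Steenrod algebra $\mathcal A^{BP}_\star$ of [BJM].

Let $\mathcal C$ be a presentably symmetric monoidal stable $\infty$-category with a compatible $t$-structure, and let $\mathrm{Wh}$ denote the Whitehead tower. For an $\mathbb E_1$-ring $E$ in $\mathcal C$, the décalage of the $E$-Adams resolution is the filtered object
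$$D_E(X)=\mathrm{Tot}\,\mathrm{Wh}(E^{\otimes\bullet+1}\otimes X).$$
For $E$ an $\mathbb E_\infty$-ring, put $\mathrm{Ad}_E(\mathcal C)=\mathrm{Mod}(\mathrm{Fil}\,\mathcal C;D_E(\mathbf 1))$. Also put $\mathcal C_{ip}=\mathrm{Mod}(\mathcal C;\mathbf 1^\wedge_p)$.

### Previous results

Miller's square [Mil] relates the Adams and Adams–Novikov spectral sequences through the Cartan–Eilenberg and algebraic Novikov spectral sequences, which have isomorphic initial terms. The two topological sides were categorified by one-parameter deformations [GWX, GIKR, Pst]. Cellularity and filtered models for these were established in [Pst, BHS, Law, BvN]. Gheorghe–Wang–Xu [GWX] identified the algebraic Novikov spectral sequence with the motivic Adams spectral sequence of the cofibre of $\tau$. Burklund–Xu [BX] showed that the motivic Cartan–Eilenberg spectral sequence is a $\tau$-Bockstein spectral sequence.

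The strongest categorical result on the algebraic sides that I know is due to Baer–Johnson–Marek [BJM, Theorems 6.1 and 6.2]. For $m=\infty$ and $\mathcal P_*=H_*BP$ it states
$$\mathrm{Stable}(\Phi)^{\rm cell}\simeq \mathrm{Ad}_{\mathcal P_*}(\mathrm{Stable}(\mathcal A_*)),\qquad \mathrm{Stable}(\Psi)^{\rm cell}_{ip}\simeq \mathrm{Ad}_{\mathcal P_*}(\mathrm{Stable}(BP_*BP)).$$

They leave open whether "cell" can be removed, and how the two special fibres are related. In Remark 3.4.6 they conjecture that one category deforms both the $\nu BP$-Adams spectral sequence in $\mathrm{Syn}_{\mathbb F_p}$ and the $\nu H\mathbb F_p$-Adams spectral sequence in $\mathrm{Syn}_{BP}$. They trace the idea to [BHS] and announce their intention to construct a model. I know of no published construction.

### New results

**Theorem A.** There is an $\mathbb E_\infty$-ring $R$ in bifiltered spectra, with parameters $\tau$ and $\lambda$, such that $\mathcal B=\mathrm{Mod}(R)$ has the following base changes, as presentably symmetric monoidal $\infty$-categories.

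| | $\lambda$ inverted | $\lambda$ unrestricted | $\lambda=0$ |
|---|---|---|---|
| $\tau$ inverted | $\mathrm{Sp}$ | $\mathrm{Syn}_K$ | $\mathrm{Stable}(K_*K)$ |
| $\tau$ unrestricted | $\mathrm{Syn}_{BP}$ | $\mathcal B$ | $\mathrm{Stable}(\Phi)$ |
| $\tau=0$ | $\mathrm{Stable}(BP_*BP)$ | $\mathrm{Stable}(\Psi)$ | $\mathrm{Stable}(\Psi/\lambda)\simeq\mathrm{Stable}(\Phi/\tau)$ |

There is a lax symmetric monoidal functor $N$ from bounded-below spectra to $\mathcal B$ with $N(\mathbb S)=R$, $\tau^{-1}N\simeq\nu_K$ and $\lambda^{-1}N\simeq\nu_{BP}$.

**Theorem B (symmetry).** There are equivalences of bifiltered spectra
$$R\simeq D_{\nu_KBP}(\mathbb S_K),\qquad R^\wedge_p\simeq D_{\nu_{BP}K}(\mathbb S_{BP}).$$
The décalage parameter is $\tau$ in the first and $\lambda$ in the second. For $m=\infty$ the second is an equivalence of $\mathbb E_\infty$-rings, and it gives a symmetric monoidal equivalence
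$$\mathrm{Ad}_{\nu MU}(\mathrm{Syn}_{\mathbb F_p})_{ip}\simeq\mathrm{Ad}_{\nu H\mathbb F_p}(\mathrm{Syn}_{BP}).$$

For $m=\infty$, Theorems A and B prove the conjecture of [BJM] at every prime. Their main equivalences are strengthened as follows.

**Theorem C.** There are symmetric monoidal equivalences
$$\mathrm{Stable}(\Phi)\simeq\mathrm{Ad}_{K_*BP}(\mathrm{Stable}(K_*K)),\qquad \mathrm{Stable}(\Psi)_{ip}\simeq\mathrm{Ad}_{BP_*K}(\mathrm{Stable}(BP_*BP)),$$
linear over $\mathrm{Stable}(K_*K)$ and $\mathrm{Stable}(BP_*BP)$ respectively. The special fibres of these two deformations are symmetric monoidally equivalent to each other.

The symmetry also has a consequence that does not mention $\mathcal B$.

**Corollary D (reciprocity).** Let $\alpha\in\pi_n\mathbb S$ with $n>0$, and let $s,f\ge0$. The following are equivalent.

1. $\alpha$ lifts to an element of $\pi_{n,n+f}\mathbb S_K$ of $\nu BP$-Adams filtration at least $s$.
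2. $\alpha$ lifts to an element of $\pi_{n,n+s}\mathbb S_{BP}$ of $\nu K$-Adams filtration at least $f$.

The symmetry is not a formal interchange of limits. Example 7.1 gives a spectrum for which reciprocity fails.

The ring $R$ is obtained by iterating the décalage construction of [GIKR, BHS], and I claim no novelty for that idea. The main new step is Proposition 5.3(b). Although $R$ is built by truncating in one filtration direction, the tensor powers of $N(K)$ turn out to be Whitehead towers in the other. The proofs do not use the results of [BJM].

## 2. Conventions and quoted results

### Filtered objects

Filtrations $X^w$ are decreasing, tensor products are Day convolutions, and $\pi_{n,w}X=\pi_nX^w$. Let $\theta$ be the parameter, that is, the structure map. Inverting $\theta$ is taking the colimit, and reducing modulo $\theta$ is taking the associated graded. Filtered spectra are modules over a graded $\mathbb E_\infty$-ring $\mathbb S[\theta]$, and modules over $\mathbf 1/\theta$ are graded spectra [Lur, §3].

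Connectivity is always measured *pointwise*, by the index $n$. Modules over a connective graded or filtered $\mathbb E_\infty$-ring carry the pointwise $t$-structure. We use it to define $\mathrm{Wh}(X)^w=X_{\ge w}$.

Call a filtered object $X$ a *Whitehead tower* if $\pi_nX^w=0$ for $w>n$, and $\theta:\pi_nX^w\to\pi_nX^{w-1}$ is bijective for $w\le n$. On filtered objects whose $w$-th term is $w$-connective, the colimit is a symmetric monoidal left adjoint of $\mathrm{Wh}$. Hence:

**(W)** On such objects the unit $X\to\mathrm{Wh}(\operatorname{colim}X)$ is a monoidal natural transformation. It is an equivalence on Whitehead towers.

For a ring $E$ with $J=\mathrm{fib}(\mathbf 1\to E)$, call $X$ *$E$-complete* if $\lim_kJ^{\otimes k}\otimes X=0$. If $E$ is $\mathbb E_1$, this limit is the fibre of $X\to\mathrm{Tot}(E^{\otimes\bullet+1}\otimes X)$ [MNN, §2].

### Stable comodules

Hopf algebroids $(A,\Gamma)$ are graded by an internal degree $t$, which governs signs, and possibly also by a weight $w$. Let $\mathrm{Comod}^{fp}_\Gamma$ be the category of dualizable comodules. These are the comodules that are finitely generated and projective over $A$.

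Suppose $\Gamma$ is a filtered colimit of dualizable comodules. Then Hovey's category $\mathrm{Stable}(\Gamma)$ consists of the additive functors $(\mathrm{Comod}_\Gamma^{fp})^{op}\to\mathrm{Sp}$ that carry short exact sequences to fibre sequences ([Hov], [Pst, §§2–3]). Comodules embed in it, lax symmetric monoidally. The dualizable comodules are compact generators, and $[V,\Sigma^sV']=\mathrm{Ext}^s_\Gamma(V,V')$ for them.

By this description, symmetric monoidal left adjoints from $\mathrm{Stable}(\Gamma)$ to a stable category correspond to symmetric monoidal additive functors on $\mathrm{Comod}^{fp}_\Gamma$ that carry short exact sequences to cofibre sequences.

### Synthetic spectra

Let $E$ be a connective, homotopy commutative ring spectrum of Adams type. We use the following facts. The first is [Law], in the monoidal form of [BvN, §2]. The others are in [Pst, §4].

* **(S1)** $\mathrm{Syn}_E$ is symmetric monoidally equivalent to the category of modules over a filtered $\mathbb E_\infty$-ring $\mathbb S_E$, compatibly with $\pi_{n,w}$.
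* **(S2)** The functor $\nu$ is lax symmetric monoidal and preserves sums and filtered colimits. One has $\nu\Sigma X\simeq\Sigma^{1,1}\nu X$ and, monoidally, $\theta^{-1}\nu X\simeq X$. The map $\pi_{n,w}\nu X\to\pi_nX$ is bijective for $w\le n$.
* **(S3)** The functor $\nu$ preserves cofibre sequences that are short exact on $E_*$. The map $\nu X\otimes\nu Y\to\nu(X\otimes Y)$ is an equivalence if $X$ is a filtered colimit of finite spectra with projective $E$-homology.
* **(S4)** There is a fully faithful symmetric monoidal left adjoint $\mathrm{Syn}_E/\theta\to\mathrm{Stable}(E_*E)$ carrying $\nu X/\theta$ to $E_*X$, compatibly with products. Thus $\pi_{n,w}(\nu X/\theta)=\mathrm{Ext}^{w-n,w}_{E_*E}(E_*,E_*X)$. For $w=n$, reduction modulo $\theta$ is the Hurewicz map.
* **(S5)** If $Y$ is a homotopy $E$-module, then $\nu Y$ is a Whitehead tower.

### The spectra $P(i)$

Quillen's homotopy ring maps $BP\to MU\to BP$ give $MU_*=BP_*[x_j:j\ne p^i-1]$. Define $MU$-modules
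$$P_0=MU/(x_j)\simeq BP,\qquad P_{i+1}=P_i/v_i,\qquad P_\infty=\operatorname{colim}P_i=H\mathbb F_p,$$
and put $d_i=|v_i|$. Then $K=P_m$ is a homotopy commutative $MU$-ring spectrum [Str]. Both $BP$ and $K$ admit $\mathbb E_1$-structures [Ang]. We use these only to write Adams resolutions cosimplicially. For $m=\infty$ we use the $\mathbb E_\infty$-structure on $K$.

**Lemma 2.1.** For $i<m$, the Hurewicz image of $v_i$ in $K_*MU$ is zero, and $P_i\to P_{i+1}\to\Sigma^{d_i+1}P_i$ is short exact on $K_*$. The $K_*$-module $K_*K$ is free of finite type, $K_0K=\mathbb F_p$, and $K$ is of Adams type.

*Proof.* The Hurewicz image vanishes because $I$ is invariant. So $v_i$ acts as zero on $K_*P_i$, and likewise on $H_*(P_i;\mathbb F_p)$. Starting from $BP$, induction shows that $K_*K$ is free, with a basis in the same degrees as a basis of $H_*(K;\mathbb F_p)$. By counting, the Atiyah–Hirzebruch spectral sequence for $K_*K$ collapses.

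The homotopy groups of $K$ are finite $p$-groups. Hence $K$ has a cell structure with finite skeleta whose mod $p$ homology injects into that of $K$. By naturality their Atiyah–Hirzebruch spectral sequences collapse too, so their $K$-homology is finite free. The universal coefficient isomorphism is automatic for free homology. ∎

## 3. Recognizing stable comodule categories

Call $(A,\Gamma)$ *connected* if:

* it is concentrated in internal degrees $t\ge0$;
* the counit $\Gamma_0\to A_0$ is bijective;
* $\Gamma$ is $A$-free, with finitely many basis elements in each internal degree.

The ring $A_0$ may still be graded by weight.

**Lemma 3.1.** Let $(A,\Gamma)$ be connected. Then $\Gamma$ is an increasing union of dualizable subcomodules $\Gamma^{(d)}$, $d\ge0$, each containing $A$ as an $A$-linear summand. Every dualizable comodule is obtained from shifts of $A$ by finitely many extensions and retracts. In particular, $\mathrm{Stable}(\Gamma)=\mathrm{Stable}(\Gamma)^{\rm cell}$.

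*Proof.* Let $\Gamma^{(d)}$ be the left $A$-submodule generated by the elements of internal degree at most $d$. It is finite free and is a subcomodule. The counit splits off $A$.

Let $M\ne0$ be dualizable. Then $Q=M/A_{>0}M$ is finitely generated and projective over $A_0$. By graded Nakayama, an $A_0$-linear section gives an isomorphism of $A$-modules $A\otimes_{A_0}Q\cong M$.

The lowest nonzero internal degree $M_d=Q_d$ consists of primitives, because $\Gamma_0=A_0$. So $A\otimes_{A_0}Q_d$ is a subcomodule of $M$, and as a comodule it is a retract of a finite sum of shifts of $A$. The quotient is dualizable, and its indecomposables occupy fewer internal degrees. Induct on the number of these degrees. ∎

The functor in (S4) is therefore an equivalence for $E=BP$ and $E=K$. It carries the pointwise $t$-structure to the twisted $t$-structure of [BJM, §5].

Now let $\mathcal C$ be the category of modules over an $\mathbb E_\infty$-ring in $\mathbb Z^2$-graded spectra. Write $\pi_{n,t,w}X=\pi_nX^{t,w}$. Call $X$ *diagonal* if these groups vanish for $n\ne t$. Write $\pi_\star X$ for the bigraded group $(\pi_{t,t,w}X)_{t,w}$.

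The next proposition follows the pattern of the special fibre theorems of [GWX] and [Pst].

**Proposition 3.2.** Let $E$ be a homotopy commutative ring in $\mathcal C$. Suppose that $E$ and $E\otimes E$ are diagonal, that $(A,\Gamma)=(\pi_\star E,\pi_\star(E\otimes E))$ is connected, and that $\mathbf 1$ is $E$-complete. Then there is a symmetric monoidal equivalence
$$F:\mathrm{Stable}(\Gamma)\xrightarrow{\ \simeq\ }\mathcal C.$$
On dualizable comodules it is inverse to $E_\star=\pi_\star(E\otimes-)$.

*Proof.* Call $Y$ *good* if it is $E$-complete and $E\otimes Y$ is diagonal. For good $Y$, the $s$-th layer of the Adams tower has homotopy only in degrees $n=t-s$. So the Adams spectral sequence collapses at $E_2$ and converges, giving natural isomorphisms
$$\pi_{t-s,t,w}Y\cong\mathrm{Ext}^{s,t,w}_\Gamma(A,E_\star Y)\qquad(s\in\mathbb Z).$$
For $s=0$ this is the Hurewicz map. The compact objects form the thick subcategory generated by the invertible spheres, so they are dualizable and $E$-complete.

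*Step 1: a fully faithful functor.* Let $\mathcal V$ be the full subcategory of compact good objects $X$ with $E_\star X$ finitely generated and projective. For such $X$, the homotopy $E$-module $E\otimes X$ is a retract of a finite sum of diagonal shifts of $E$. So the Künneth and universal coefficient isomorphisms hold. Thus $\mathcal V$ is closed under tensor products and duals, and $E_\star:\mathcal V\to\mathrm{Comod}^{fp}_\Gamma$ is symmetric monoidal.

Applying the formula above to $X^\vee\otimes Y$ gives
$$[X,\Sigma^sY]\cong\mathrm{Ext}^s_\Gamma(E_\star X,E_\star Y)\qquad(X\in\mathcal V,\ Y\text{ good}).\tag{1}$$
Taking $s\le0$ shows that $\mathcal V$ has discrete mapping spaces and that $E_\star$ is fully faithful on it.

*Step 2: essential surjectivity.* The essential image contains the shifts of $A$ and is closed under retracts. By Lemma 3.1 it remains to realize every extension
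$$0\to E_\star Y\to M\to E_\star X\to0\qquad(X,Y\in\mathcal V).$$
Put $\bar E=\mathrm{cofib}(\mathbf 1\to E)$. The extension splits over $A$, so the coaction $E_\star Y\to\Gamma\otimes_AE_\star Y$ extends to a comodule map on $M$. Hence $M$ is the pullback of
$$0\to E_\star Y\to E_\star(E\otimes Y)\to E_\star(\bar E\otimes Y)\to0$$
along a map $E_\star X\to E_\star(\bar E\otimes Y)$.

The object $\bar E\otimes Y$ is good, so (1) realizes this by a map $X\to\bar E\otimes Y$. The pullback of $E\otimes Y$ along it is an extension of $X$ by $Y$, and it realizes $M$. Thus $\mathcal V\simeq\mathrm{Comod}_\Gamma^{fp}$.

*Step 3: extension to $\mathrm{Stable}(\Gamma)$.* We now have a symmetric monoidal functor $\mathrm{Comod}_\Gamma^{fp}\simeq\mathcal V\subset\mathcal C$. It carries short exact sequences to cofibre sequences, because $E$-homology detects equivalences of complete objects. So it extends to a symmetric monoidal left adjoint $F$. This takes the dualizable comodules to a set of compact generators.

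It remains to show that the map of $\delta$-functors
$$\mathrm{Ext}^s(V,V')\to[FV,\Sigma^sFV']$$
is bijective for dualizable $V,V'$. This holds for $s\le0$. For $s>0$, replace $V'$ by $\Gamma^{(d)}\otimes V'$ and take the colimit over $d$. By naturality of (1), both sides become $\mathrm{Ext}^s(V,\Gamma\otimes V')=0$. Now take the colimit of the long exact sequences of
$$0\to V'\to\Gamma^{(d)}\otimes V'\to(\Gamma^{(d)}/A)\otimes V'\to0$$
and induct on $s$. ∎

## 4. One-parameter computations

**Lemma 4.1.** Let $E$ be $BP$ or $K$.

(a) If $X$ is $c$-connective, then $\nu_EX$ is $(c-1)$-connective, and $(\nu_EX)^w\simeq X$ for $w\le c$.

(b) Let $M$ be $MU$ or $BP$, and let $J=\mathrm{fib}(\mathbb S_E\to\nu_EM)$. Then $J\otimes-$ raises connectivity by one. Hence every bounded-below object of $\mathrm{Syn}_E$ is $\nu_EM$-complete.

*Proof.* (a) By the normalized cobar complex, $\mathrm{Ext}^{s,t}(E_*,E_*X)$ vanishes unless $s\ge0$ and $t-s\ge c$. By (S4), $\mathrm{gr}^w\nu X$ is therefore $c$-connective, and it is zero for $w<c$. The colimit is $X$, so both claims follow by induction on $w$.

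(b) The spectrum $M/\mathbb S$ has cells only in positive even dimensions, and $E_*$ is even. By (S2) and (S3), $J$ is built by extensions and a sequential colimit from spheres $\Sigma^{2k-1,2k}\mathbb S_E$ with $k\ge1$. ∎

By Lemma 2.1 and (S3), for $i<m$ there is a cofibre sequence in $\mathrm{Syn}_K$
$$\Sigma^{d_i,d_i+1}\nu P_i\xrightarrow{\ \delta\ }\nu P_i\to\nu P_{i+1},\tag{2}$$
where $\delta$ becomes $\pm v_i$ after inverting $\lambda$. Put $I^s=BP_*$ for $s\le0$.

**Lemma 4.2.** Let $Y$ be $P_i$ with $i\le m$, or a free homotopy $BP$-module. Then $\pi_{n,n+s}\nu_KY\to\pi_nY$ is injective, with image $(I^s\pi_*Y)_n$.

*Proof.* Since $\nu$ preserves sums, it suffices to treat $P_i$. By Lemma 2.1 and (S4), each $v_j$ with $j<m$ lifts to $\pi_{d_j,d_j+1}\nu MU$. Since $\nu P_i$ is a $\nu MU$-module, the image contains $I^s\pi_*P_i$.

For the rest, use downward induction on $i$ and upward induction on $s$. The case $i=m$ is (S5), and the case $s\le0$ is (S2). Let $x\in\pi_{n,n+s}\nu P_i$.

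Suppose $x$ maps to zero in $\pi_nP_i$. By the statement for $i+1$, we have $x=\delta y$ with $y\in\pi_{n-d_i,\,n-d_i+s-1}\nu P_i$. Multiplication by $v_i$ is injective on $\pi_*P_i$, so $y$ also maps to zero in $\pi_*P_i$. By the statement for $s-1$, $y=0$. This proves injectivity.

For general $x$, the statement for $i+1$ lets us subtract a lift of an element of $I^s\pi_*P_i$ and so assume $x=\delta y$. Then $x$ maps into $v_iI^{s-1}\pi_*P_i\subset I^s\pi_*P_i$.

If $m=\infty$, fix $n_0$ and run the induction in stems $n\le n_0$. It can start at any sufficiently large $i$. Indeed, the cofibre of $\nu P_i\to\nu K$ is $\nu(K/P_i)$, whose connectivity tends to infinity by Lemma 4.1(a). ∎

For $m=\infty$ and $Y=BP$ this is the classical description of the Adams filtration; compare [BJM, §3.1]. We record two consequences.

First, $\Psi$ is the Rees Hopf algebroid of the $I$-adic filtration on $BP_*BP$. It is $\lambda$-torsion free, and it is free over its base ring on the monomials in the $t_i$. Both $\Psi$ and $\Psi/\lambda=\mathrm{gr}_IBP_*BP$ are connected.

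Second, for $E=BP$ or $K$,
$$\mathbb S_E\text{ is connective, and }\pi_{0,*}\mathbb S_E\cong\pi_{0,*}\nu_EBP.\tag{3}$$
To see this, note that $\nu_EBP$ is connective by (S5) or Lemma 4.2. By Lemma 4.1, $\mathbb S_E$ is $(-1)$-connective, so $J=\mathrm{fib}(\mathbb S_E\to\nu_E BP)$ is connective. Hence $\mathbb S_E$ is connective, and then $J$ is $1$-connective.

## 5. The bifiltered sphere

Write $D=D_{\nu_KMU}$, and define
$$R=D(\mathbb S_K),\qquad\mathcal B=\mathrm{Ad}_{\nu_KMU}(\mathrm{Syn}_K),\qquad N=D\circ\nu_K.$$
Since $MU$ is $\mathbb E_\infty$, the ring $R$ is $\mathbb E_\infty$ and $N$ is lax symmetric monoidal. By (S1), $\mathcal B$ is the category of $R$-modules in bifiltered spectra. By (S3),
$$N(X)^{a,b}=\mathrm{Tot}\Big(\big(\nu_K(MU^{\otimes\bullet+1}\otimes X)^b\big)_{\ge a}\Big).$$
The parameter $\tau$ lowers $a$, and $\lambda$ lowers $b$. Write $\pi_{n,a,b}Y=\pi_nY^{a,b}$. Tensor products in $\mathcal B$ are taken over $R$.

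We use two formal properties of $D$.

* **(D1)** There is an equivalence $D(\Sigma^{n,w}Z)\simeq\Sigma^{n,n,w}D(Z)$, compatible with pairings. This holds because $\Sigma^{n,w}$ shifts the $t$-structure by $n$.
* **(D2)** The monoidal natural map $\mathrm{Wh}(Z)\to D(Z)$ is an equivalence if $Z$ admits a $\nu MU$-module structure. This holds because the augmented cosimplicial resolution of such a $Z$ is split.

**Proposition 5.1.** If $X$ is $c$-connective, then
$$N(X)^{a,b}\simeq(\nu_KX)^b\quad(a<c),\qquad N(X)^{a,b}\simeq(\nu_{BP}X)^a\quad(b\le c).$$
These give monoidal equivalences $\tau^{-1}N\simeq\nu_K$ and $\lambda^{-1}N\simeq\nu_{BP}$ on bounded-below spectra. For $X=\mathbb S$ the first formula also holds at $a=0$.

*Proof.* For $a<c$ the truncations do nothing, by Lemma 4.1(a). For $X=\mathbb S$ the same is true at $a=0$, by Lemma 4.2. The first formula then follows from Lemma 4.1(b). It is induced by the monoidal maps
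$$\tau^{-1}N(X)\to\mathrm{Tot}\,\nu_K(MU^{\otimes\bullet+1}\otimes X)\leftarrow\nu_KX.$$

For the second formula, consider the monoidal maps
$$\lambda^{-1}N(X)\to\mathrm{Tot}\,\mathrm{Wh}(MU^{\otimes\bullet+1}\otimes X)\leftarrow\mathrm{Tot}\,\nu_{BP}(MU^{\otimes\bullet+1}\otimes X)\leftarrow\nu_{BP}X.$$
By Lemma 4.1(a), $N(X)^{*,b}$ already equals the second term for every $b\le c$. The middle map is an equivalence by (S5) and (W). The last is an equivalence by (S3) and Lemma 4.1. ∎

**Lemma 5.2.** Let $X$ be connective, of finite type, and with only even cells. Then $N(X)$ is built by extensions and a sequential colimit from spheres $\Sigma^{2k,2k,2k}R$. For bounded-below $Y$, the map $N(X)\otimes N(Y)\to N(X\otimes Y)$ is an equivalence.

*Proof.* For a sphere this is (D1). An inclusion of even-cell complexes $X'\subset X''$ splits after tensoring with $MU$. The additive functor $\mathrm{Wh}\circ\nu$ preserves split cofibre sequences, and $\mathrm{Tot}$ is exact. Therefore
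$$N(X'\otimes Y)\to N(X''\otimes Y)\to N((X''/X')\otimes Y)$$
is a cofibre sequence. This proves the lemma for the skeleta $X^{(k)}$.

It remains to show that $\operatorname{colim}_kN((X/X^{(k)})\otimes Y)=0$ for all bounded-below $Y$, including $Y=\mathbb S$. Fix $(a,b)$. By Proposition 5.1 and Lemma 4.1(a), the value at $(a,b)$ is $(X/X^{(k)})\otimes Y$ for large $k$. Its connectivity tends to infinity. ∎

Put $\mathbf B=N(BP)$ and $\mathbf K=N(K)$. These are homotopy commutative rings in $\mathcal B$. By (D2) and (S5), $\pi_{***}\mathbf K=K_*[\tau,\lambda]$, with $K_n$ in degree $(n,n,n)$.

**Proposition 5.3.** Let $k\ge1$.

(a) $\mathbf B^{\otimes k}$ is a Whitehead tower in $a$, with colimit $(\nu_KBP)^{\otimes k}$.

(b) $\pi_{***}\mathbf K^{\otimes k}$ is free over $K_*[\tau,\lambda]$ on classes in degrees $(n,a,b)$ with $b=n\ge0$. There are finitely many of them for each $n$, and only the unit for $n=0$. In particular, $\mathbf K^{\otimes k}$ is a Whitehead tower in $b$, with colimit $(\nu_{BP}K)^{\otimes k}$.

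*Proof.* (a) Lemma 5.2 and (D2) give $\mathbf B^{\otimes k}\simeq N(BP^{\otimes k})\simeq\mathrm{Wh}(\nu_K(BP^{\otimes k}))$.

(b) By Lemma 4.2, the second map in (2) is surjective on homotopy groups. So (2) is short exact on homotopy groups, and it remains a cofibre sequence after every truncation. By (D1) and (D2) we obtain cofibre sequences in $\mathcal B$
$$\Sigma^{d_i,d_i,d_i+1}N(P_i)\xrightarrow{\ \delta\ }N(P_i)\to N(P_{i+1}).\tag{4}$$

We claim that $M_i=\pi_{***}(\mathbf K\otimes N(P_i))$ is free over $K_*[\tau,\lambda]$ on classes with $b=n$. For $i=0$, Lemma 5.2, (D2) and (S5) give
$$M_0=\pi_{***}N(K\otimes BP)=K_*[\tau,\lambda][t_1,t_2,\dots],\qquad |t_j|=(d_j,d_j,d_j).$$

Assume the claim for some $i<m$. Then $M_i$ vanishes in all degrees with $b>n$. The module $\Sigma^{d_i,d_i,d_i+1}M_i$ is generated by classes with $b=n+1$. Hence the $K_*[\tau,\lambda]$-linear map $(1\otimes\delta)_*$ is zero, and (4) gives an exact sequence
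$$0\to M_i\to M_{i+1}\to\Sigma^{d_i+1,\,d_i,\,d_i+1}M_i\to0.$$
The quotient is free on classes with $b=n$. So a basis of $M_i$ extends to a basis of $M_{i+1}$ of the required kind.

If $m=\infty$, pass to the colimit. This is valid by (D2), since $\mathrm{Wh}\circ\nu$ preserves filtered colimits.

This proves the freeness statement for $k=2$, and the count of basis elements is visible from the construction. The Künneth isomorphism gives all $k$. The colimit in $b$ is identified by Proposition 5.1, because $\lambda^{-1}$ is symmetric monoidal. ∎

In particular, $\Phi$ is $\tau$-torsion free, and both $\Phi$ and $\Phi/\tau$ are connected.

**Lemma 5.4.** The unit of $\mathcal B/\tau$ is $\mathbf B/\tau$-complete, and the unit of $\mathcal B/\lambda$ is $\mathbf K/\lambda$-complete. The unit of $\mathcal B/(\tau,\lambda)$ is complete for the reductions of both rings.

*Proof.* Lemma 4.2 computes the graded pieces of each term $\mathrm{Wh}(\nu_K(MU^{\otimes q+1}))$ in the totalization defining $R$.

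For $\mathrm{gr}_\tau$, the piece of index $a$ vanishes for $a<0$. For $a=0$ it is the $p$-adic filtration of $\mathbb Z_{(p)}$, in stem zero, and it is constant in $q$. So the same description holds for $R/\tau$. It also holds for $\mathbf B/\tau$. Thus $R/\tau$ is concentrated in $a\ge0$, and the fibre $J$ of $R/\tau\to\mathbf B/\tau$ is concentrated in $a\ge1$. By the bar construction, $J^{\otimes k}$ is concentrated in $a\ge k$. Hence $\lim_kJ^{\otimes k}=0$.

For $\mathrm{gr}_\lambda$, the homotopy group in degree $(n,a,b)$ is $\mathrm{gr}_I^{b-n}\pi_nMU^{\otimes q+1}$ if $n\ge a$, and zero otherwise. This vanishes for $b<0$. For $b=0$ it is $\mathbb F_p[\tau]$, in stem zero, and it is constant in $q$. So the same description holds for $R/\lambda$, and it also holds for $\mathbf K/\lambda$. The preceding argument applies with $b$ in place of $a$.

Reduction modulo the remaining parameter is symmetric monoidal and preserves limits. This gives the last assertion. ∎

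## 6. Proof of Theorem A

Proposition 5.1 gives the statement about $N$. It also gives $\mathbb E_\infty$-equivalences $\tau^{-1}R\simeq\mathbb S_K$ and $\lambda^{-1}R\simeq\mathbb S_{BP}$. Together with (S1), (S2), (S4) and Lemma 3.1, this proves the first row and the first column of the table.

Apply Proposition 3.2 to $\mathcal B/\tau$, with $(t,w)=(a,b)$ and $E=\mathbf B/\tau$. By Proposition 5.3(a), the positive tensor powers of $E$ are diagonal. Moreover, the maps
$$\mathbf B^{\otimes k}/\tau\leftarrow\mathbf B^{\otimes k}\to\tau^{-1}\mathbf B^{\otimes k}$$
are isomorphisms on $\pi_{n,n,b}$. They respect units, products and permutations of the factors, so the Hopf algebroid of $E$ is $\Psi$. It is connected, and the unit is complete by Lemma 5.4. Thus $\mathcal B/\tau\simeq\mathrm{Stable}(\Psi)$.

Next apply Proposition 3.2 to $\mathcal B/\lambda$, with $(t,w)=(b,a)$ and $E=\mathbf K/\lambda$. The same argument, using Proposition 5.3(b) and the groups $\pi_{n,a,n}$, identifies the Hopf algebroid with $\Phi$. Thus $\mathcal B/\lambda\simeq\mathrm{Stable}(\Phi)$.

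Finally, $\Psi$ is $\lambda$-torsion free and $\Phi$ is $\tau$-torsion free. So both arguments apply to $\mathcal B/(\tau,\lambda)$, with Hopf algebroids $\Psi/\lambda$ and $\Phi/\tau$ respectively. This gives
$$\mathrm{Stable}(\Psi/\lambda)\simeq\mathcal B/(\tau,\lambda)\simeq\mathrm{Stable}(\Phi/\tau).\qquad∎$$

The last equivalence is a form of the Bernstein–Gelfand–Gelfand duality between polynomial and exterior algebras. On the homotopy of the unit it reads
$$\mathrm{Ext}_{\Psi/\lambda}^{a-n,\,a,\,b}\cong\pi_{n,a,b}\big(R/(\tau,\lambda)\big)\cong\mathrm{Ext}_{\Phi/\tau}^{b-n,\,b,\,a}.$$
For $m=\infty$ this group is the common initial term in Miller's square.

## 7. Symmetry and reciprocity

### Proof of Theorem B

Proposition 5.3 and (W) identify cosimplicial objects
$$\mathbf B^{\otimes\bullet+1}\simeq\mathrm{Wh}\big((\nu_KBP)^{\otimes\bullet+1}\big),\qquad\mathbf K^{\otimes\bullet+1}\simeq\mathrm{Wh}\big((\nu_{BP}K)^{\otimes\bullet+1}\big).$$
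The Whitehead index is $a$ in the first and $b$ in the second. For $m=\infty$ the second is an identification of cosimplicial $\mathbb E_\infty$-rings.

The fibre of $R\to\mathrm{Tot}\,\mathbf B^{\otimes\bullet+1}$ vanishes modulo $\tau$ by Lemma 5.4, so it is constant in $a$. At $a=0$ the map is $\mathbb S_K\to\mathrm{Tot}(\nu_KBP)^{\otimes\bullet+1}$, which is an equivalence by Lemma 4.1(b). This proves the first equivalence.

We now show that $R\to\mathrm{Tot}\,\mathbf K^{\otimes\bullet+1}$ is a $p$-completion. The target is $p$-complete, because each term has homotopy groups killed by $p$. The fibre is constant in $b$ by Lemma 5.4. At $b=0$ it is $\lim_kJ^{\otimes k}$, where $J=\mathrm{fib}(\mathbb S_{BP}\to\nu_{BP}K)$. So it suffices to show that $Y=\mathbb S_{BP}/p$ is $\nu_{BP}K$-complete. We use Bousfield's Postnikov argument [Bou].

By (3) and (S5), the unit of $\nu_{BP}K$ induces $\mathbb Z_{(p)}[\tau]\to\mathbb F_p[\tau]$ on $\pi_{0,*}$. So $J$ is connective, and $\pi_{0,*}J\to\pi_{0,*}\mathbb S_{BP}$ has image $(p)$.

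Let $Z$ be an object of the heart that is killed by $p$. The map $J\otimes Z\to Z$ has connective source and is zero on $\pi_{0,*}$, so it is null. Thus $Z$ is complete. The homotopy groups of $Y$ are killed by $p^2$, so every truncation $Y_{\le r}$ is a finite extension of shifts of such objects, and is complete. Therefore
$$\lim_kJ^{\otimes k}\otimes Y\simeq\lim_kJ^{\otimes k}\otimes Y_{\ge r+1}.$$
The right side is $r$-connective, and $r$ is arbitrary. So the limit vanishes, which proves the second equivalence.

For $m=\infty$ the completion map is a map of $\mathbb E_\infty$-rings. Passing to modules in bifiltered spectra gives the stated equivalence of categories. ∎

### Proof of Corollary D

For any cosimplicial spectrum $Y^\bullet$, with $\mathrm{Tot}_{-1}=0$,
$$\mathrm{im}\big(\pi_n\mathrm{Tot}(Y^\bullet_{\ge n+s})\to\pi_n\mathrm{Tot}\,Y^\bullet\big)=\ker\big(\pi_n\mathrm{Tot}\,Y^\bullet\to\pi_n\mathrm{Tot}_{s-1}Y^\bullet\big).\tag{5}$$
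The inclusion $\subset$ holds because $\mathrm{Tot}_{s-1}(Y^\bullet_{\ge n+s})$ is $(n+1)$-connective. The inclusion $\supset$ holds because the fibre of $\mathrm{Tot}(Y^\bullet_{<n+s})\to\mathrm{Tot}_{s-1}(Y^\bullet_{<n+s})$ has no homotopy in degrees $\ge n$.

By (5) and the first equivalence of Theorem B, condition 1 says that $\alpha$ lies in the image of
$$\pi_{n,n+s,n+f}R\to\pi_{n,0,0}R=\pi_n\mathbb S.$$

Each $R^{a,b}$ has finitely generated homotopy groups over $\mathbb Z_{(p)}$. Indeed, it is obtained from $\mathbb S$ in finitely many steps, and the homotopy groups of the layers are finitely generated Ext groups over $K_*K$ or $\Psi$. So $p$-completion tensors its homotopy groups with $\mathbb Z_p$.

For $n>0$ the groups $\pi_n\mathbb S$ and $\pi_{n,a}\mathbb S_{BP}$ are finite. For the latter, use that $\mathrm{Ext}^{s,t}_{BP_*BP}(BP_*,BP_*)$ is finite unless $s=t=0$. Hence completion changes neither these groups nor the image above. By (5) and the second equivalence of Theorem B, condition 2 describes the same image. ∎

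**Example 7.1.** Reciprocity can fail for spectra other than $\mathbb S$. Let $m=\infty$ and $n=2p-1$. Let $X$ be the cofibre of the $MU$-module map
$$(p,v_1):P_0\oplus\Sigma^{2p-2}P_0\to P_0.$$
Its odd homotopy is a copy of $BP_*$, generated by the class $y\in\pi_nX$ with boundary $(v_1,-p)$.

In odd degrees, the boundary map of $X$ is injective on mod $p$ homology. So $y$ has zero Hurewicz image and lifts to $\pi_{n,n+1}\nu_KX$. Thus the analogue of condition 1 holds for $(s,f)=(0,1)$.

On the other hand, the unique lift of $y$ to $\pi_{n,n}\nu_{BP}X$ has nonzero image in
$$\pi_{n,n}\big((\nu K\otimes_{\nu MU}\nu X)/\tau\big)=(\mathbb F_p\otimes_{MU_*}\pi_*X)_n.$$
Its $\nu K$-Adams filtration is therefore zero, and the analogue of condition 2 fails.

## 8. Proof of Theorem C

**The first equivalence.** By Theorem A,
$$\mathrm{Stable}(\Phi)\simeq\mathcal B/\lambda=\mathrm{Mod}\big(\mathrm{Fil}(\mathrm{Stable}(K_*K));R/\lambda\big).$$
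By Lemma 4.2, $\lambda$ is injective on the homotopy of $(\nu_KMU)^{\otimes q+1}$. So its Whitehead tower remains a Whitehead tower modulo $\lambda$. By (W) and (S4), $R/\lambda\simeq D_{K_*MU}(\mathbf 1)$ as $\mathbb E_\infty$-algebras in $\mathrm{Fil}(\mathrm{Stable}(K_*K))$.

Put $E=K_*MU$ and $E'=K_*BP$. Quillen's maps give maps of commutative comodule algebras, hence of $\mathbb E_\infty$-algebras, in both directions between them. So every positive tensor power of either is a module over the other. By the splitting used in (D2), both maps
$$D_E(\mathbf 1)\to\mathrm{Tot}\,\mathrm{Tot}\,\mathrm{Wh}\big(E^{\otimes\bullet+1}\otimes E'^{\otimes\bullet+1}\big)\leftarrow D_{E'}(\mathbf 1)$$
are equivalences of $\mathbb E_\infty$-algebras. This proves the first equivalence.

**The second equivalence.** Now put $E=\mathbf K/\tau\in\mathcal B/\tau$. By Lemma 5.2 and (4), its tensor powers are built under colimits and extensions from spheres of degree $(n,a,b)$ with $n\ge a$. Also $\pi_{n,a,b}E=0$ for $n>a$. So all the spaces $\mathrm{Map}(E^{\otimes k},E)$ are discrete, and the homotopy commutative product on $E$ refines uniquely to an $\mathbb E_\infty$-structure. After inverting $\lambda$ we get the commutative comodule algebra $BP_*K$.

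By Proposition 5.3(b), each $E^{\otimes k}$ with $k\ge1$ is a Whitehead tower in $b$. The proof of Theorem B, reduced modulo $\tau$, shows that $R/\tau\to\mathrm{Tot}\,E^{\otimes\bullet+1}$ is a $p$-completion. So (W) gives an $\mathbb E_\infty$-equivalence
$$(R/\tau)^\wedge_p\simeq D_{BP_*K}(\mathbf 1).$$
The tensor powers of $BP_*K$ here are derived, being formed in $\mathrm{Stable}(BP_*BP)$.

At $b=0$ this is an equivalence of algebras over $(R/\tau)^{*,0}=\mathbb S_{BP}/\tau$. Evaluation at filtration index zero is right adjoint to insertion at index zero. Hence the equivalence is one of algebras in $\mathrm{Fil}(\mathrm{Stable}(BP_*BP))$. Taking modules and using $\mathcal B/\tau\simeq\mathrm{Stable}(\Psi)$ proves the second equivalence.

**Linearity.** The comparisons with the categories $\mathrm{Ad}$ are linear by construction. We check that the equivalences of Theorem A match these linear structures with those used in [BJM], namely base change along the inclusion of weight zero.

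Let $(\mathcal C,E,\Gamma,\Gamma')$ be either
$$(\mathcal B/\lambda,\ \mathbf K/\lambda,\ \Phi,\ K_*K)\qquad\text{or}\qquad(\mathcal B/\tau,\ \mathbf B/\tau,\ \Psi,\ BP_*BP),$$
and let $A$ and $A'$ be the base rings of $\Gamma$ and $\Gamma'$. The structure functor $c:\mathrm{Stable}(\Gamma')\to\mathcal C$ has as its right adjoint evaluation at weight zero. This takes $E$ to the ring $\Gamma'$.

The adjoint ring map $c(\Gamma')\to E$ induces the weight-zero inclusion $(A',\Gamma')\to(A,\Gamma)$. For dualizable $V$ it also induces a natural monoidal comodule map
$$A\otimes_{A'}V\to E_\star(cV).$$
For shifts of $A'$, the object $cV$ lies in $\mathcal V$ and this map is an isomorphism. By Lemma 3.1 the same holds for all dualizable $V$. The universal property of $\mathrm{Stable}(\Gamma')$ now identifies $c$ with base change followed by the equivalence $F$ of Proposition 3.2.

**The special fibres.** The homotopy groups of $R/(\tau,\lambda)$ are killed by $p$, so it is $p$-complete. Hence both special fibres are $\mathcal B/(\tau,\lambda)$. ∎

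The subscript $ip$ cannot be removed from Theorem C. The endomorphism ring of the unit is $\mathbb Z_{(p)}$ in $\mathrm{Stable}(\Psi)$ and $\mathbb Z_p$ in the Adams deformation. Theorem A supplies the uncompleted model $\mathcal B/\tau$.
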